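\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\cg}{c_2^{\mathrm{g.bun}}}
\newcommand{\Higgs}{\operatorname{Higgs}^{\mathrm{tf,ss}}_{r,c_1,c_2}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tot}{Tot}
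\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Picard Groups of Spectral Varieties via Descent]{Picard Groups of Spectral Varieties via Descent, and Moduli of Higgs Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Noether--Lefschetz theorem of Su and Wang for spectral varieties. Line bundles are descended directly along the spectral cover. In dimension at least three this takes two exact sequences. For surfaces it also takes one explicit expansion of a period at a cyclic cover. We then prove their theorem on moduli spaces of Higgs sheaves with varying second Chern class, and remove its hypothesis on Picard groups.
\end{abstract}
\maketitle

\section{Introduction}

Higgs sheaves on a surface, with fields valued in a line bundle, are the objects counted by the Vafa--Witten invariants of Tanaka--Thomas \cite{TT20} and by the local Donaldson--Thomas invariants of Gholampour--Sheshmani--Yau \cite{GSY20}. Su--Wang \cite{SW24} approached their moduli spaces through the generic fibers of the Hitchin map. They computed the Picard groups of spectral varieties, and then described how the moduli space depends on $c_2$. The purpose of this paper is to give simpler proofs of both theorems.

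Let $X$ be a smooth projective variety of dimension at least $2$ over an algebraically closed field $k$. We fix a very ample line bundle $\LL$ and an integer $r\ge2$.

\begin{definition}
The \emph{Hitchin base} is $\bA=\bigoplus_{i=1}^rH^0(X,\LL^i)$. Let $t$ be the tautological section of the pullback of $\LL$ to $\Tot(\LL)$. For $s=(a_1,\dots,a_r)\in\bA$, the \emph{spectral scheme} $X_s\subset\Tot(\LL)$ is the zero scheme of
\[
P_s(t)=t^r+a_1t^{r-1}+\dots+a_r .
\]
Its projection $\pi_s:X_s\to X$ is finite and flat of degree $r$.
\end{definition}

\begin{theorem}[see Theorems \ref{thm:higher} and \ref{thm:surface}]\label{thm:A}
Let $\operatorname{char}k=0$. The map $\pi_s^*:\Pic(X)\to\Pic(X_s)$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item $\dim X\ge3$, and $s$ is arbitrary.
\item $\dim X=2$, $r\ge4$, and $s$ is very general, that is, outside a countable union of proper closed subvarieties of $\bA$.
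\end{enumerate}
Case (1) holds in any characteristic if $H^1(X,\LL^{-m})=H^2(X,\LL^{-m})=0$ for all $m>0$. In case (2), the condition $r\ge4$ can be weakened to the global generation of $\omega_X\otimes\LL^{r-1}$.
\end{theorem}

This contains \cite[Theorem 1.4]{SW24}, where $X_s$ is assumed smooth, together with its positive characteristic version \cite[\S2.2]{SW24}. It also covers the rank two case treated separately in \cite[Lemma 5.1]{SW24}.

Now let $X$ be a complex surface, polarized by $H=c_1(\LL)$. A \emph{Higgs sheaf} is a torsion-free sheaf $\EE$ with a map $\theta:\EE\to\EE\otimes\LL$. Gieseker semistable Higgs sheaves of rank $r$ with rational Chern classes $c_1,c_2$ have a coarse moduli space $\Higgs$. The characteristic polynomial of $\theta$ defines the Hitchin map $h:\Higgs\to\bA$, which is projective \cite{Yo91,Yo93}.

\begin{definition}
Following \cite{SW24}, put
\[
\delta=\frac{c_1}{r}+\frac{r-1}{2}H,\qquad
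\cg=\frac{r-1}{2r}c_1^2-\frac{r(r^2-1)}{24}H^2 .
\]
The \emph{divisibility condition} is that $\delta\in H^2(X,\mathbb Q)$ be the first Chern class of a line bundle.
\end{definition}

\begin{theorem}[see Lemma \ref{lem:spectral}, Theorems \ref{thm:small} and \ref{thm:large}]\label{thm:B}\
\begin{enumerate}
\item For $c_2<\cg$, the space $\Higgs$ is empty.
\item For $c_2=\cg$, the Harder--Narasimhan factors of the sheaf underlying any semistable Higgs sheaf are line bundles $\NN,\NN\otimes\LL^{-1},\dots,\NN\otimes\LL^{1-r}$, with $c_1(\NN)=\delta$.
\item Under the divisibility condition, $\cg$ is an integer and $\Higgs$ is reducible for $c_2\gg0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.7]{SW24}, without the assumption made there in (3) that $\pi_s^*$ is an isomorphism for very general $s$.

We now compare the proofs with earlier work. Su--Wang \cite{SW21,SW24} regard $X_s$ as a divisor in a compactification of $\Tot(\LL)$ and extend line bundles to it. They follow Ravindra--Srinivas \cite{RS06,RS09}, who build on Grothendieck \cite{SGA2} and Joshi \cite{Jos95}. That method needs the algebraization of formal bundles and, for surfaces, a spectral sequence computation on the thickenings of a fiber of the universal family. Other approaches to Noether--Lefschetz theorems use Lefschetz pencils and the monodromy of vanishing cycles (Moishezon \cite{Moi67}), or relative Jacobians and degeneration (Ji \cite{Ji24}).

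We use none of these tools. A line bundle on $X_s$ descends to $X$ as soon as one $H^1$ on $X_s\times_XX_s$ vanishes, and this group is computed by factoring $P_s$. It always vanishes if $\dim X\ge3$. On a cyclic spectral surface it vanishes when the Chern class is invariant under the deck group. Periods along the pencils $t^r-\varepsilon\ell t^{r-1}=f$ show that a class which stays of type $(1,1)$ is invariant. Apart from textbook facts, the inputs are Kodaira vanishing, faithfully flat descent and the algebraic de Rham theorem for an affine surface.

Several ideas are borrowed. The descending induction in Theorem \ref{thm:higher} is the classical Enriques--Severi--Zariski argument. Differentiating periods to constrain Hodge classes goes back to Griffiths \cite{Gri69} and Carlson--Green--Griffiths--Harris \cite{CGGH83}, and Taylor series of periods at Fermat varieties are used systematically by Movasati \cite{Mov21}. Our global generation hypothesis is the analogue of the one in \cite{RS09}. For Theorem \ref{thm:B}(1) and (2) we keep the strategy of \cite{SW24}, which combines a bound on slope gaps with the Bogomolov and Hodge index inequalities. Listing slopes with multiplicity, as they do for Harder--Narasimhan polygons, makes their lemma on partitions unnecessary. For (3), a dimension count replaces their analysis of the components that dominate $\bA$.

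The paper is organized as follows. Section 2 proves Theorem \ref{thm:A}. Section 3 describes generic Hitchin fibers and recovers the non-emptiness criterion of \cite[Theorem 1.5]{SW24}. Section 4 proves Theorem \ref{thm:B}. The further results of \cite{SW24} on generic smoothness, dominating components, fixed loci and connectedness are not revisited.

\section{Picard Groups of Spectral Varieties}

We write $\LL$ also for its pullback to any scheme over $X$. Since $P_s$ is monic,
\begin{equation}\label{eq:push}
\pi_{s*}\OO_{X_s}=\OO_X\oplus\LL^{-1}t\oplus\dots\oplus\LL^{1-r}t^{r-1}.
\end{equation}

\subsection{Descent Properties}
Here $k$ and $s$ are arbitrary. Put $S=X_s$ and $\pi=\pi_s$.

\begin{lemma}\label{lem:inj}
The map $\pi^*:\Pic(X)\to\Pic(S)$ is injective.
\end{lemma}

\begin{proof}
If $\pi^*\NN$ is trivial, then $\NN\otimes\pi_*\OO_S\cong\pi_*\OO_S$. Taking determinants shows that $\NN$ is torsion, so $H^0(X,\NN\otimes\LL^{-i})=0$ for $i>0$. Taking sections then gives $H^0(X,\NN)\ne0$. A torsion line bundle with a nonzero section is trivial.
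\end{proof}

Let $T=S\times_XS$, with projections $p_1,p_2$. Let $\Gamma\cong S$ be the diagonal and $\II$ its ideal. For a line bundle $\MM$ on $S$, put
\[
\QQ=\mathcal Hom(p_1^*\MM,p_2^*\MM).
\]
The identity of $\MM$ trivializes $\QQ|_\Gamma$.

\begin{lemma}\label{lem:descent}
If $H^1(T,\II\otimes\QQ)=0$, then $\MM$ is the pullback of a line bundle on $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:push}, the direct image of the structure sheaf of any fiber power of $S$ over $X$ is the sum of $\OO_X$ and negative powers of $\LL$. So all global functions on these fiber powers are constant.

By hypothesis, the identity on $\Gamma$ extends to a map $\varphi:p_1^*\MM\to p_2^*\MM$. Let $\tau$ exchange the factors of $T$. Then $\tau^*\varphi\circ\varphi$ is a global function equal to $1$ on $\Gamma$. It is therefore $1$, and $\varphi$ is an isomorphism. Likewise $(p_{13}^*\varphi)^{-1}\circ p_{23}^*\varphi\circ p_{12}^*\varphi$ is a function on $S\times_XS\times_XS$ equal to $1$ on the small diagonal, so it is $1$. Thus $\varphi$ is a descent datum. Descent data on line bundles along a finite faithfully flat morphism are effective \cite[Expos\'e VIII, \S1]{SGA1}.
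\end{proof}

To compute this $H^1$, put $t_i=p_i^*t$ and view $T$ over $S$ through $p_1$. Locally on $X$,
\[
\OO_T=\OO_S[t_2]/(P_s(t_2)),\qquad \II=(t_2-t_1).
\]
Monic polynomials are not zero divisors. Hence for monic $g,g'\in\OO_S[t_2]$, multiplication by $g$ gives an isomorphism
\begin{equation}\label{eq:monic}
\OO_S[t_2]/(g')\cong(g)/(gg').
\end{equation}

\subsection{Higher Dimension Case}
In characteristic $0$, the vanishing assumed in the next theorem is Kodaira's.

\begin{theorem}\label{thm:higher}
Suppose that $\dim X\ge3$ and $H^i(X,\LL^{-m})=0$ for $i=1,2$ and all $m>0$. Then $\pi_s^*:\Pic(X)\to\Pic(X_s)$ is an isomorphism for every $s\in\bA$.
\end{theorem}

\begin{proof}
By \eqref{eq:push}, also $H^i(S,\LL^{-m})=0$ for $i=1,2$ and $m>0$. Write $P_s(t_2)=(t_2-t_1)G$, with $G$ monic of degree $r-1$ in $t_2$. By \eqref{eq:monic} there are exact sequences
\[
0\to\LL^{-r}|_\Gamma\xrightarrow{\ G\ }\LL^{-1}|_T\xrightarrow{t_2-t_1}\II\to0,
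\qquad
0\to\II\to\OO_T\to\OO_\Gamma\to0 .
\]
Given $\MM\in\Pic(S)$, tensor them with $\QQ_m=\QQ\otimes\LL^{-m}$. As $\QQ|_\Gamma$ is trivial, we obtain exact sequences
\begin{align*}
H^1(T,\QQ_{m+1})\to H^1(T,\II\otimes\QQ_m)&\to H^2(S,\LL^{-m-r})=0 &&(m\ge0),\\
H^1(T,\II\otimes\QQ_m)\to H^1(T,\QQ_m)&\to H^1(S,\LL^{-m})=0 &&(m\ge1).
\end{align*}
Composing these surjections shows that $H^1(T,\II\otimes\QQ)$ is a quotient of $H^1(T,\QQ_m)$ for every $m\ge1$. The direct image of $\QQ$ under the finite flat map $T\to X$ is a vector bundle. So $H^1(T,\QQ_m)=0$ for $m\gg0$, by Serre duality and Serre vanishing on $X$. Lemmas \ref{lem:inj} and \ref{lem:descent} finish the proof.
\end{proof}

\subsection{Surface Case}
Let $\dim X=2$, and take $k=\mathbb C$ until Theorem \ref{thm:surface}. By Bertini's theorem we can choose $f\in H^0(X,\LL^r)$ with smooth zero divisor $B$. This curve is ample, hence connected. From now on $S=X_{s_0}$ is the smooth cyclic cover
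\[
t^r=f .
\]
Its deck group is generated by $\sigma:t\mapsto\zeta t$, where $\zeta=e^{2\pi i/r}$.

\begin{lemma}\label{lem:cyclic}
If $\MM\in\Pic(S)$ and $\sigma^*c_1(\MM)=c_1(\MM)$ in $H^2(S,\mathbb Q)$, then $\MM\in\pi^*\Pic(X)$.
\end{lemma}

\begin{proof}
Here $P_{s_0}(t_2)=\prod_{j=0}^{r-1}(t_2-\zeta^jt_1)$, and the factor $t_2-\zeta^jt_1$ cuts out the graph $\Gamma_j\cong S$ of $\sigma^j$. Let $\II_j\subset\OO_T$ be generated by $\prod_{i<j}(t_2-\zeta^it_1)$. Then $\II=\II_1\supset\dots\supset\II_r=0$, and $\II_j/\II_{j+1}\cong\LL^{-j}|_{\Gamma_j}$ by \eqref{eq:monic}. So $\II\otimes\QQ$ has a filtration whose quotients are the line bundles
\[
\LL^{-j}\otimes\MM^{-1}\otimes(\sigma^j)^*\MM\quad\text{on }S,\qquad 1\le j\le r-1 .
\]
Their inverses are numerically equivalent to $\LL^j$, hence ample. By Kodaira vanishing each quotient has $H^1=0$, and Lemma \ref{lem:descent} applies.
\end{proof}

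Let $U\subset\bA$ be the Zariski open set where $X_s$ is smooth. It contains $s_0$, and the groups $H^2(X_s,\mathbb Z)$ form a local system on it.

\begin{proposition}\label{prop:period}
Suppose that $\omega_X\otimes\LL^{r-1}$ is globally generated. If $c\in H^2(S,\mathbb Z)$ stays of type $(1,1)$ on $X_s$ for all $s$ near $s_0$, then $\sigma^*c=c$ in $H^2(S,\mathbb Q)$.
\end{proposition}

\begin{proof}
Let $R=\{t=0\}\cong B$ be the ramification curve and $S^\circ=S\setminus R$ its affine complement. The class $[R]=\pi^*c_1(\LL)$ is invariant and stays of type $(1,1)$. Replacing $c$ by $(R^2)c-(c\cdot R)[R]$, we may assume that $c\cdot R=0$. In the exact sequence
\[
H_2(S^\circ,\mathbb Z)\to H_2(S,\mathbb Z)\to H_2(S,S^\circ;\mathbb Z)\cong H_0(R,\mathbb Z)=\mathbb Z
\]
the second map is intersection with $R$. So $c$ is Poincar\'e dual to a smooth $2$-cycle $\gamma$ in $S^\circ$. We will show that $\gamma-\sigma_*\gamma$ has no nonzero periods on $S^\circ$.

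\medskip\noindent
\textbf{Step 1: Lagrange's expansion.}
For small $y\in\mathbb C$, the polynomial $F_y(w)=w^r-yw^{r-1}-1$ has a unique root $w(y)$ near $1$, and it is holomorphic in $y$. Integrate $dw/F_y(w)$ over a small circle around $1$, expand in $y$, and substitute $v=w^r$. This gives
\begin{equation}\label{eq:lagrange}
\frac1{F_y'(w(y))}=\sum_{d\ge0}b_dy^d,
\end{equation}
where
\[
b_d=\Res_{w=1}\frac{w^{(r-1)d}\,dw}{(w^r-1)^{d+1}}
=\frac1r\Res_{v=1}\frac{v^{(r-1)(d-1)/r}\,dv}{(v-1)^{d+1}}
=\frac1r\binom{(r-1)(d-1)/r}{d}.
\]
If $r\nmid d-1$, the upper entry is not an integer, so $b_d\ne0$.

\medskip\noindent
\textbf{Step 2: periods along a pencil.}
Take $\alpha\in H^0(X,\omega_X\otimes\LL^{r-1})$ and $\ell\in H^0(X,\LL)$. For small $\varepsilon$, let $S_\varepsilon$ be the smooth spectral surface defined by
\[
P_\varepsilon(t)=t^r-\varepsilon\ell t^{r-1}-f .
\]
The Poincar\'e residue of $\alpha\wedge dt/P_\varepsilon(t)$ is a holomorphic $2$-form $\eta_\varepsilon$ on $S_\varepsilon$. It equals $\alpha/P_\varepsilon'(t)$ wherever $P_\varepsilon'(t)\ne0$.

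On $S^\circ$ the quotient $x=\ell/t$ is a regular function, and $P_\varepsilon(wt)=t^rF_{\varepsilon x}(w)$. Fix a relatively compact neighborhood of the support of $\gamma$ in $S^\circ$. For small $\varepsilon$, fiberwise multiplication by $w(\varepsilon x)$ is a map $\psi_\varepsilon$ over $X$ from this neighborhood to $S_\varepsilon$, and $\psi_0$ is the inclusion. The cycle $\psi_{\varepsilon*}\gamma$ varies continuously, so it is dual to the parallel transport of $c$. That class has type $(1,1)$, so it pairs to zero with $\eta_\varepsilon$. By \eqref{eq:lagrange},
\[
0=\int_\gamma\psi_\varepsilon^*\eta_\varepsilon
=\int_\gamma\frac{\alpha}{t^{r-1}F'_{\varepsilon x}(w(\varepsilon x))}
=\sum_{d\ge0}b_d\,\varepsilon^d\int_\gamma\frac{\alpha\ell^d}{t^{d+r-1}},
\]
the series converging uniformly on $\gamma$. Hence $\int_\gamma\alpha\ell^d/t^{d+r-1}=0$ whenever $r\nmid d+r-1$.

Embed $X$ in $\mathbb P^N$ by $|\LL|$ and put $\FF=\omega_X\otimes\LL^{r-1}$. By hypothesis $H^0(\FF)\otimes\OO_{\mathbb P^N}\to\FF$ is surjective. By Serre vanishing for its kernel, $H^0(\FF)\otimes\Sym^dH^0(\LL)\to H^0(\FF\otimes\LL^d)$ is surjective for $d\gg0$. Since the powers $\ell^d$ span $\Sym^dH^0(\LL)$, we conclude that
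\begin{equation}\label{eq:periods}
\int_\gamma\frac{\beta}{t^m}=0\qquad\text{for all }\beta\in H^0(X,\omega_X\otimes\LL^m),\quad m\gg0,\quad r\nmid m .
\end{equation}

\medskip\noindent
\textbf{Step 3: these periods suffice.}
The map $S^\circ\to X\setminus B$ is \'etale. By \eqref{eq:push}, the space of algebraic $2$-forms on $S^\circ$ is therefore
\[
\bigoplus_{i=0}^{r-1}H^0(X\setminus B,\omega_X\otimes\LL^{-i})\,t^i .
\]
Clearing poles by a power of $f=t^r$, we write any such form as a sum of forms $\beta/t^m$, with $\beta\in H^0(X,\omega_X\otimes\LL^m)$ and every $m$ as large as we wish. For each summand,
\[
\int_{\gamma-\sigma_*\gamma}\frac\beta{t^m}=(1-\zeta^{-m})\int_\gamma\frac\beta{t^m}=0 .
\]
Indeed, the first factor vanishes if $r\mid m$, and the second vanishes otherwise by \eqref{eq:periods}. By Grothendieck's theorem \cite[Theorem 1]{Gro66}, every complex cohomology class of a smooth affine variety is represented by a closed algebraic form. Thus $\gamma-\sigma_*\gamma$ is zero in $H_2(S^\circ,\mathbb Q)$, and so in $H_2(S,\mathbb Q)$.
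\end{proof}

\begin{theorem}\label{thm:surface}
Let $\operatorname{char}k=0$ and $\dim X=2$. Suppose that $\omega_X\otimes\LL^{r-1}$ is globally generated, as is the case for $r\ge4$. Then $\pi_s^*:\Pic(X)\to\Pic(X_s)$ is an isomorphism for very general $s\in\bA$.
\end{theorem}

\begin{proof}
For $r\ge4$, Kodaira vanishing gives $H^i(X,\omega_X\otimes\LL^{r-1-i})=0$ for $i=1,2$. So $\omega_X\otimes\LL^{r-1}$ is $0$-regular, hence globally generated \cite[Theorem 1.8.5]{Laz04}.

By \eqref{eq:push} and Kodaira vanishing,
\begin{equation}\label{eq:q}
H^1(X,\OO_X)\cong H^1(X_s,\OO_{X_s}).
\end{equation}
For smooth $X_s$, the map of abelian varieties $\Pic^0(X)\to\Pic^0(X_s)$ is therefore surjective. In view of Lemma \ref{lem:inj}, it remains to show that $\NS(X)\to\NS(X_s)$ is surjective.

We first do this for $k=\mathbb C$ and $s$ outside a set of measure zero. Let $\widetilde U\to U$ be the universal cover, with a base point over $s_0$. A class $c\in H^2(S,\mathbb Z)$ has a parallel transport $c_u\in H^2(X_u,\mathbb Z)$ for each $u\in\widetilde U$. The locus $Z_c\subset\widetilde U$ where $c_u$ has type $(1,1)$ is the zero set of a holomorphic section of the bundle with fibers $H^2(X_u,\OO_{X_u})$ \cite[\S5.3.1]{Voi03}. So $Z_c$ is all of $\widetilde U$ or has measure zero. Take $u$ outside the countably many $Z_c$ of measure zero, and let $c_u\in\NS(X_u)\subset H^2(X_u,\mathbb Z)$. Then $Z_c=\widetilde U$. By the Lefschetz $(1,1)$ theorem, $c$ is the class of a line bundle on $S$. Proposition \ref{prop:period} and Lemma \ref{lem:cyclic} give $c=\pi^*c_1(\NN)$ in $H^2(S,\mathbb Z)$, for some $\NN\in\Pic(X)$. Transporting back, $c_u=\pi_u^*c_1(\NN)$.

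The general statement follows by the usual change of field. Choose a model of $(X,\LL)$ over a countable algebraically closed field $k_0\subset k$, with Hitchin base $\bA_0$, and embed $k_0$ in $\mathbb C$. Call a point of $\bA_0(k)$ or $\bA_0(\mathbb C)$ generic if it avoids the countably many proper closed subvarieties defined over $k_0$. For every generic point $s$, the cover $\pi_s$ is a base change of the geometric generic spectral cover over $\bA_0$. N\'eron--Severi groups do not change under extension of algebraically closed fields \cite[Proposition 3.1]{MP12}. So surjectivity at one generic point implies it at all of them. Almost every complex point is generic, and the preceding paragraph provides one at which surjectivity holds.
\end{proof}

\section{Generic Fibers of Hitchin Maps}

From now on $X$ is a complex surface. For a sheaf of rank $r$, put $\Delta=2rc_2-(r-1)c_1^2=c_1^2-2r\ch_2$. Since $\sum_{1\le a<b\le r}(b-a)^2=r^2(r^2-1)/12$, the definition of $\cg$ reads
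\begin{equation}\label{eq:disc}
2r(c_2-\cg)=\Delta+\sum_{a<b}(b-a)^2H^2 .
\end{equation}
We will also use the following identity for classes $x_1,\dots,x_r\in H^2(X,\mathbb Q)$:
\begin{equation}\label{eq:variance}
\Big(\sum_ax_a\Big)^2-r\sum_ax_a^2=-\sum_{a<b}(x_a-x_b)^2 .
\end{equation}
The first part of the next lemma is the usual spectral correspondence \cite{BNR89}.

\begin{lemma}\label{lem:spectral}
Let $s\in U$.
\begin{enumerate}
\item The Higgs sheaves with characteristic polynomial $P_s$ are the sheaves $\EE=\pi_{s*}(\MM\otimes\II_Z)$ with $\theta=t$, where $\MM\in\Pic(X_s)$ and $Z\subset X_s$ is a finite subscheme. They are all stable, and
\[
c_1(\EE)=c_1(\pi_{s*}\MM),\qquad c_2(\EE)=c_2(\pi_{s*}\MM)+\length Z .
\]
\item If $\MM=\pi_s^*\NN$, then $c_1(\EE)=c_1$ if and only if $c_1(\NN)=\delta$. In that case $c_2(\EE)=\cg+\length Z$.
\end{enumerate}
In particular, under the divisibility condition $\cg$ is an integer, and $h^{-1}(s)\neq\emptyset$ for every integer $c_2\ge\cg$.
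\end{lemma}

\begin{proof}
The surface $X_s$ is smooth, and connected by \eqref{eq:push}. By the Cayley--Hamilton theorem, a Higgs sheaf with polynomial $P_s$ is the direct image of a coherent sheaf on $X_s$. This sheaf is torsion-free of rank one, so it has the form $\MM\otimes\II_Z$. Conversely, the generic stalk of $\pi_{s*}(\MM\otimes\II_Z)$ is a line over the field $\mathbb C(X_s)$. On it $t$ has characteristic polynomial $P_s$ and no proper nonzero invariant $\mathbb C(X)$-subspace, which gives stability. The Chern classes follow because $\EE\subset\pi_{s*}\MM$ has colength $\length Z$.

For (2), we have $\pi_{s*}\pi_s^*\NN=\bigoplus_{a=1}^r\NN\otimes\LL^{1-a}$. Its first Chern class is $rc_1(\NN)-\frac{r(r-1)}2H$. By \eqref{eq:variance} its discriminant is $-\sum_{a<b}(b-a)^2H^2$. Now apply \eqref{eq:disc}.
\end{proof}

\begin{corollary}
Suppose that $\pi_s^*$ is an isomorphism for very general $s$, and let $c_2\in\mathbb Z$. The generic fibers of $h$ are nonempty if and only if the divisibility condition holds and $c_2\ge\cg$.
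\end{corollary}

\begin{proof}
Sufficiency is in Lemma \ref{lem:spectral}. For necessity, apply part (2) of that lemma to a point of a very general fiber.
\end{proof}

\section{Small and Large Second Chern Classes}

Slopes are taken with respect to $H$. We use two standard results. Bogomolov's inequality says that $\Delta\ge0$ for a slope semistable torsion-free sheaf \cite[Theorem 3.4.1]{HL10}. The Hodge index theorem says that $D^2\,H^2\le(D\cdot H)^2$ for $D\in\NS(X)_{\mathbb Q}$.

\begin{theorem}\label{thm:small}
Let $(\EE,\theta)$ be a Gieseker semistable Higgs sheaf with invariants $(r,c_1,c_2)$. Then $c_2\ge\cg$. If equality holds, the Harder--Narasimhan factors of $\EE$ are line bundles $\EE_i\cong\EE_1\otimes\LL^{1-i}$, $1\le i\le r$, and $c_1(\EE_1)=\delta$.
\end{theorem}

\begin{proof}
Let $0=\FF_0\subset\dots\subset\FF_m=\EE$ be the slope Harder--Narasimhan filtration. Denote its factors by $\EE_i$, their ranks by $r_i$, and their slopes by $\mu_1>\dots>\mu_m$. For $0<i<m$, the slope of $\FF_i$ exceeds that of $\EE$, so $\FF_i$ is not $\theta$-invariant. Thus the induced map
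\begin{equation}\label{eq:theta}
\FF_i\to(\EE/\FF_i)\otimes\LL
\end{equation}
is nonzero, and $\mu_i\le\mu_{i+1}+H^2$.

List the classes $c_1(\EE_i)/r_i$ in order, repeating the $i$-th one $r_i$ times, and call them $x_1,\dots,x_r$. For $a<b$ we then have $0\le(x_a-x_b)\cdot H\le(b-a)H^2$. By the Hodge index theorem,
\begin{equation}\label{eq:hodge}
(x_a-x_b)^2\le\frac{((x_a-x_b)\cdot H)^2}{H^2}\le(b-a)^2H^2 .
\end{equation}
Additivity of the Chern character gives $c_1=\sum_ax_a$ and $2\ch_2(\EE)=\sum_ax_a^2-\sum_i\Delta(\EE_i)/r_i$. By \eqref{eq:disc} and \eqref{eq:variance},
\[
2r(c_2-\cg)=\sum_i\frac r{r_i}\Delta(\EE_i)+\sum_{a<b}\Big((b-a)^2H^2-(x_a-x_b)^2\Big).
\]
Every term on the right is nonnegative, so $c_2\ge\cg$.

If equality holds, every term vanishes. Then \eqref{eq:hodge} gives $(x_a-x_{a+1})\cdot H=H^2$ for all $a$. So no class is repeated: all $r_i=1$, and $\mu_i=\mu_{i+1}+H^2$. Next, $0=\Delta(\EE_i)=2\length(\EE_i^{\vee\vee}/\EE_i)$, so $\EE_i$ is a line bundle. In \eqref{eq:theta}, the smallest slope of the source and the largest slope of the target are both $\mu_i$. The map therefore factors through a nonzero map $\EE_i\to\EE_{i+1}\otimes\LL$. These line bundles have the same degree, so it is an isomorphism. Summing first Chern classes gives $c_1(\EE_1)=\delta$.
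\end{proof}

\begin{theorem}\label{thm:large}
Under the divisibility condition, $\Higgs$ is reducible for $c_2\gg0$.
\end{theorem}

\begin{proof}
Put $n=c_2-\cg\ge0$ and $q=h^1(X,\OO_X)$. By Lemma \ref{lem:spectral}, the open set $h^{-1}(U)$ is nonempty. It suffices to show that its dimension is smaller than that of $\Higgs$ for $c_2\gg0$.

Let $s\in U$, and let $\pi_{s*}(\MM\otimes\II_Z)$ be a point of $h^{-1}(s)$. Theorem \ref{thm:small}, applied to the stable Higgs sheaf $\pi_{s*}\MM$, gives $\length Z\le n$. So $h^{-1}(s)$ is covered by the images of countably many varieties $C\times\Hilb^j(X_s)$, where $C$ is a component of the Picard scheme of $X_s$ and $j\le n$. These varieties have dimension $q+2j$, by \eqref{eq:q} and \cite{Fog68}. Hence
\begin{equation}\label{eq:upper}
\dim h^{-1}(U)\le\dim\bA+q+2(c_2-\cg).
\end{equation}

By the divisibility condition, $c_1$ is the class of a line bundle. On a polarized surface there is a slope stable vector bundle of any given rank $r\ge2$ and any given determinant \cite[Theorem 5.2.5]{HL10}. Fix one, $\mathcal V$, with first Chern class $c_1$, and suppose that $d=c_2-c_2(\mathcal V)>0$. Choose one-dimensional quotients of the fibers of $\mathcal V$ at $d$ distinct points $z_1,\dots,z_d$. Such choices form an open subset of $\mathbb P(\mathcal V)^d$, of dimension $(r+1)d$. The kernels of $\mathcal V\to\bigoplus_i\mathbb C_{z_i}$, with zero Higgs field, form a flat family of stable Higgs sheaves with invariants $(r,c_1,c_2)$. An isomorphism between two kernels extends to an automorphism of their double dual $\mathcal V$, which is a scalar. So a kernel determines the $d$ quotients up to order, and
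\begin{equation}\label{eq:lower}
\dim\Higgs\ge(r+1)\big(c_2-c_2(\mathcal V)\big).
\end{equation}
Since $r+1>2$, the bound \eqref{eq:lower} exceeds the bound \eqref{eq:upper} for $c_2\gg0$.
\end{proof}

\end{document}
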